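\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Da}{\partial_t^{\alpha}}
\newcommand{\Dn}{\partial_{\nu_A}}
\newcommand{\U}{\mathcal{U}}

\title{A short proof of the comparison principle for time-fractional
diffusion equations with the Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Luchko and Yamamoto: under the Neumann or
Robin boundary condition, a solution to a linear time-fractional diffusion
equation in the fractional Sobolev spaces is non-negative if its data are.
The equation is multiplied once by $e^{-\lambda t}\min\{u,0\}$, and the
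fractional term is handled by an elementary inequality for functions of one
variable. No existence or regularity theory, barrier function, regularized
kernel, or Gronwall inequality is needed. The proof works in every dimension,
for bounded measurable lower-order coefficients, and for supersolutions. As a
consequence, the semilinear comparison principles take a few lines, and so does
the monotonicity in the Robin coefficient in the form conjectured by Luchko and
Yamamoto.
\end{abstract}

\noindent
{\sl Key Words}: Caputo derivative; fractional diffusion equation; Robin
boundary condition; non-negativity; comparison principle; truncation

\section{Introduction}\label{sec1}

This article concerns the sign of the solutions to the linear time-fractional
diffusion equation
\begin{equation}\label{eq}
\Da(u-a)+Au=F\quad\mbox{in } Q:=\Omega\times(0,T),
\end{equation}
where
\[
-Au:=\sum_{i,j=1}^d\partial_i(a_{ij}(x)\partial_ju)
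+\sum_{j=1}^d b_j(x,t)\partial_ju+c(x,t)u .
\]
Here $0<\alpha<1$, $\Da$ is the Caputo derivative as defined in
Section~\ref{sec2}, $a=a(x)$ is the initial value, and $\Omega\subset\R^d$,
$d\ge1$, is a smooth bounded domain. We work with real-valued functions.
With $\nu$ denoting the outward unit normal, the boundary condition reads
\begin{equation}\label{bc}
\Dn u+\sigma(x)u=0\quad\mbox{on }\Sigma:=\partial\Omega\times(0,T),
\qquad \Dn u:=\sum_{i,j=1}^d a_{ij}\nu_i\partial_ju .
\end{equation}
The Neumann condition is the case $\sigma=0$. Our standing assumptions are
\begin{equation}\label{coef}
\left\{
\begin{array}{l}
a_{ij}=a_{ji}\in C^1(\overline\Omega),\quad b_j,\,c\in L^\infty(Q),\quad
0\le\sigma\in L^\infty(\partial\Omega),\\[3pt]
\sum_{i,j=1}^d a_{ij}(x)\xi_i\xi_j\ge\kappa|\xi|^2\quad
\mbox{for $x\in\Omega$, $\xi\in\R^d$, with a constant $\kappa>0$}.
\end{array}
\right.
\end{equation}
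In particular, $c$ may have either sign. Later on we also consider the
semilinear equation
\begin{equation}\label{semi}
\Da(u-a)+Au=f(x,u)\quad\mbox{in }Q .
\end{equation}

For parabolic equations, that is, for $\alpha=1$, it is classical that $a\ge0$
and $F\ge0$ imply $u\ge0$ (see, e.g., \cite{PW}). For $0<\alpha<1$ and the
Dirichlet condition, maximum principles go back to Zacher \cite{Za} and Luchko
\cite{Lu}, and a coefficient $c$ of arbitrary sign is treated in
\cite{Ko,LY17,VZ}.

For the Robin condition, the implication is the main theorem of Luchko and
Yamamoto \cite[Theorem~4.1]{LY}, see also \cite{LY23}. It is stated in \cite{LY}
for $d\le3$, smooth $\sigma$,
$b_j,c\in C^1([0,T];C^1(\overline\Omega))\cap C([0,T];C^2(\overline\Omega))$,
$a\in H^1_0(\Omega)$, and $F\in L^2(Q)$. The difficulty is that the solution has
only $\alpha$ time derivatives in $L^2$, so that one cannot argue at a minimum
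point. Their proof therefore combines an extremum principle and a barrier
obtained from the Schauder theory with a regularity theorem for smooth data, an
approximation of the data, and an iteration that removes a sign condition
on~$c$.

Two other methods are closer to ours. Kopteva \cite{Ko} discovered that the
substitution $u=e^{\lambda t}\widehat u$ is effective for the Caputo derivative,
where it produces a term $\lambda^\alpha\widehat u$. Her argument takes place at
a time at which $\widehat u$ is extremal. It covers the Robin condition
\cite[Theorem~3.1 and Section~4.1]{Ko}, but requires
\[
u\in C([0,T];L^\infty(\Omega))\cap W^{1,\infty}(\varepsilon,T;L^\infty(\Omega))
\quad\mbox{for all }\varepsilon\in(0,T).
\]
To reach the theorem of \cite{LY} along this route, one still needs a regularity
theorem and an approximation of the data. Zacher \cite{Za} and Vergara and
Zacher \cite{VZ} test the equation with a truncation of the solution, in the
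Dirichlet case. Their method applies to weak solutions and general kernels. It
rewrites the equation in terms of the Yosida approximations of the fractional
derivative, and relies on the positivity and monotonicity of the approximating
kernels and on a convexity identity for them. After a passage to the limit, the
lower-order terms leave an integral inequality to be resolved. For a recent
account of these approximations we refer to \cite{Ig}.

Our purpose is to show that, when the truncation and the exponential weight are
used together, the auxiliary steps of both methods can be left out. The
resulting inequality (Lemma~\ref{key}) involves one real variable and is stable
under $L^2$-convergence of the fractional derivative. Hence it is enough to
check it for smooth functions, and these need not solve any equation. Its
constant $\lambda^\alpha/2$ can be made as large as we please and absorbs all
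lower-order terms.

The separate ingredients are known. Formula \eqref{marchaud} below is Marchaud's
form of the fractional derivative \cite{SKM}. It was used in energy estimates,
with the function continued to $t<0$ by its initial value, by Allen, Caffarelli,
and Vasseur \cite{ACV}. The integral \eqref{symbol} and the standard spatial
estimate \eqref{space} both occur in \cite{Ko}. Without truncation, the positive
definiteness of fractional derivatives in exponentially weighted $L^2$-spaces is
a basic tool of Picard, Trostorff, and Waurick \cite{PTW}. Our contribution is
their combination in Lemma~\ref{key} and the short proof to which it leads.

Section~\ref{sec2} fixes the class of solutions, and Section~\ref{sec3} contains
the key lemma. In Section~\ref{sec4} we prove the main theorem and compare
solutions with different coefficients $c$ and $\sigma$. Section~\ref{sec5}
treats the equation \eqref{semi}, and a few remarks close the article.

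\section{Formulation of the initial-boundary value problem}\label{sec2}

For $\beta>0$, the Riemann--Liouville integral
\[
J^\beta g(t):=\frac1{\Gamma(\beta)}\int_0^t s^{\beta-1}g(t-s)\,ds
\]
is a bounded operator in $L^2(0,T)$ by Young's inequality. The beta integral
gives $J^{1-\alpha}J^\alpha=J^1$, so that $J^\alpha$ is injective. As in
\cite{LY}, the Caputo derivative is the operator
\[
\Da:=(J^\alpha)^{-1}\quad\mbox{with the domain}\quad
H_\alpha(0,T)=J^\alpha L^2(0,T).
\]
This domain is described as a fractional Sobolev space in \cite{GLY,KRY}, but
our proofs do not use that description.

For $a\in L^2(\Omega)$, let $\U(a)$ be the set of all
$u\in L^2(0,T;H^2(\Omega))$ such that
\begin{equation}\label{class}
u(x,\cdot)-a(x)\in H_\alpha(0,T)\ \mbox{ for almost all }x\in\Omega,
\qquad \Da(u-a)\in L^2(Q).
\end{equation}
Condition \eqref{class} is the initial condition. It can also be written as
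$u-a\in H_\alpha(0,T;L^2(\Omega))$, and $\U(a)$ is the solution class of
\cite{LY}. A {\em solution} with the data $F$ and $a$ is a function $u\in\U(a)$
that satisfies \eqref{eq} and \eqref{bc}. Equations and inequalities are
understood almost everywhere, and boundary values are traces.

From the theory of Sobolev spaces we need Green's formula and the truncation
rule: if $z\in H^1(\Omega)$, then $w:=\min\{z,0\}$ belongs to $H^1(\Omega)$ and
\begin{equation}\label{trunc}
\nabla w=\mathbf 1_{\{z<0\}}\nabla z,\qquad
w|_{\partial\Omega}=\min\{z|_{\partial\Omega},0\}.
\end{equation}
The first formula is \cite[Lemma~7.6]{GT}. The second one is evident for
$z\in C^1(\overline\Omega)$ and extends to $H^1(\Omega)$ by density.

\section{Key lemma}\label{sec3}

The following inequality is the only property of $\Da$, apart from linearity,
that enters the later sections.

\begin{lemma}\label{key}
Let $a\ge0$ be a number, $v-a\in H_\alpha(0,T)$, and $w:=\min\{v,0\}$. Then, for
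every $\lambda>0$,
\begin{equation}\label{time}
\int_0^T e^{-\lambda t}\,w\,\Da(v-a)\,dt\ \ge\
\frac{\lambda^\alpha}{2}\int_0^T e^{-\lambda t}w^2\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Write $v=a+J^\alpha g$ with $g=\Da(v-a)$. Since $J^\alpha$ is bounded and
$r\mapsto\min\{r,0\}$ is Lipschitz continuous, both sides of \eqref{time} depend
continuously on $g\in L^2(0,T)$. We may therefore assume that
$g\in C_0^\infty(0,T)$. Then $v$ is smooth, $v=a$ near $t=0$, and
$J^{1-\alpha}v'=J^{1-\alpha}J^\alpha g'=g$. For $t<0$ we set $v(t):=a$ and
$w(t):=\min\{a,0\}=0$.

Let $k(s):=s^{-\alpha}/\Gamma(1-\alpha)$ and $\rho(s):=-k'(s)>0$. Integration by
parts gives
\begin{gather}
g(t)=\int_0^\infty v'(t-s)k(s)\,ds
=\int_0^\infty\bigl(v(t)-v(t-s)\bigr)\rho(s)\,ds,\label{marchaud}\\
\lambda^\alpha=\int_0^\infty\lambda e^{-\lambda s}k(s)\,ds
=\int_0^\infty(1-e^{-\lambda s})\rho(s)\,ds.\label{symbol}
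\end{gather}
Both differences are bounded by $C\min\{s,1\}$, uniformly in $t\in[0,T]$. Thus
the boundary terms vanish and the integrals converge absolutely.

Fix $s>0$. From $wv=w^2$, $w\le0$, and $w\le v$, we obtain
\[
w(t)\bigl(v(t)-v(t-s)\bigr)\ge w(t)^2-w(t)w(t-s)
\ge\tfrac12w(t)^2-\tfrac12w(t-s)^2 .
\]
Put $E:=\int_0^Te^{-\lambda t}w^2\,dt$. As $w$ vanishes for negative times, we
have $\int_0^Te^{-\lambda t}w(t-s)^2\,dt\le e^{-\lambda s}E$. Consequently,
\[
\int_0^Te^{-\lambda t}w(t)\bigl(v(t)-v(t-s)\bigr)\,dt
\ge\tfrac12(1-e^{-\lambda s})E .
\]
We multiply by $\rho(s)$ and integrate over $s>0$. By Fubini's theorem,
\eqref{marchaud}, and \eqref{symbol}, the result is \eqref{time}.
\end{proof}

\section{Comparison principles for the linear equation}\label{sec4}

We now state the main theorem. With equalities in \eqref{super}, it contains
\cite[Theorem~4.1]{LY}.

\begin{theorem}\label{main}
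Assume \eqref{coef}. Let $a\in L^2(\Omega)$ and $F\in L^2(Q)$ be non-negative,
and let $u\in\U(a)$ satisfy
\begin{equation}\label{super}
\Da(u-a)+Au\ge F\quad\mbox{in }Q,\qquad
\Dn u+\sigma u\ge0\quad\mbox{on }\Sigma .
\end{equation}
Then $u\ge0$ in $Q$.
\end{theorem}

\begin{corollary}\label{data}
Let $u_1$ and $u_2$ be solutions to \eqref{eq}--\eqref{bc} with the data
$F_1,a_1$ and $F_2,a_2$. If $F_1\ge F_2$ and $a_1\ge a_2$, then $u_1\ge u_2$ in
$Q$. In particular, the data determine the solution uniquely.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $u_1-u_2\in\U(a_1-a_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Set $w:=\min\{u,0\}$, $b:=(b_1,\dots,b_d)$, and
\[
\omega:=\frac1{4\kappa}\bigl\|\,|b|\,\bigr\|_{L^\infty(Q)}^2
+\|c\|_{L^\infty(Q)} .
\]
Since $-w\ge0$, the boundary inequality gives
$-w\,\Dn u\ge\sigma uw=\sigma w^2\ge0$ on $\Sigma$. Hence, for almost all $t$,
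Green's formula and \eqref{trunc} yield
\begin{align}
\int_\Omega w\,Au\,dx
&=\int_\Omega\Bigl(\sum_{i,j=1}^d a_{ij}\partial_iw\,\partial_jw
-w\,b\cdot\nabla w-cw^2\Bigr)dx-\int_{\partial\Omega}w\,\Dn u\,dS\notag\\
&\ge\int_\Omega\bigl(\kappa|\nabla w|^2-|b|\,|w|\,|\nabla w|-cw^2\bigr)dx
\ \ge\ -\omega\int_\Omega w^2\,dx,\label{space}
\end{align}
where we completed the square in the last step.

Now multiply the first inequality in \eqref{super} by $e^{-\lambda t}w\le0$ and
integrate over $Q$. The products are integrable because $w$, $Au$, and
$\Da(u-a)$ belong to $L^2(Q)$. Using Lemma~\ref{key} with $v=u(x,\cdot)$ for
almost all $x$, and \eqref{space} for almost all $t$, we find
\[
0\ge\int_Q e^{-\lambda t}w\,\bigl(\Da(u-a)+Au\bigr)\,dx\,dt
\ge\Bigl(\frac{\lambda^\alpha}{2}-\omega\Bigr)
\int_Q e^{-\lambda t}w^2\,dx\,dt .
\]
For $\lambda^\alpha>2\omega$ this forces $w=0$, that is, $u\ge0$.
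\end{proof}

Because Theorem~\ref{main} admits an inequality on the boundary, it also shows
how the solution depends on $c$ and $\sigma$.

\begin{theorem}\label{coefcomp}
Let $a\in L^2(\Omega)$ and $F\in L^2(Q)$ be non-negative. For $\ell=1,2$, let
$u_\ell$ be a solution to \eqref{eq}--\eqref{bc} with these data and with
coefficients $c=c_\ell$ and $\sigma=\sigma_\ell$ as in \eqref{coef}. If
$c_1\ge c_2$ and $\sigma_1\le\sigma_2$, then $u_1\ge u_2$ in $Q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} we have $u_2\ge0$ in $Q$, and hence on $\Sigma$ by
\eqref{trunc}. Let $A$ be the operator with $c=c_1$. The function
$y:=u_1-u_2\in\U(0)$ satisfies
\[
\Da y+Ay=(c_1-c_2)u_2\ge0\ \mbox{ in }Q,\qquad
\Dn y+\sigma_1y=(\sigma_2-\sigma_1)u_2\ge0\ \mbox{ on }\Sigma .
\]
A second application of Theorem~\ref{main} gives $y\ge0$.
\end{proof}

This includes both parts of \cite[Theorem~4.2]{LY}. There the monotonicity in
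$\sigma$ is proved for $c<0$ and $\inf\sigma_1>0$, and it is conjectured that
the condition on $c$ is superfluous. Theorem~\ref{coefcomp} shows that both
conditions can be dropped. For solutions with the additional regularity required
in \cite{Ko}, this could also be deduced from Section~4.1 of that paper.

\section{Comparison principles for the semilinear equation}\label{sec5}

Let $I\subset\R$ be an interval. We assume that $f:\Omega\times I\to\R$ is
measurable in $x$ and that, for some constant $M$,
\begin{equation}\label{lip}
|f(x,r)-f(x,r')|\le M|r-r'|,\qquad x\in\Omega,\ r,r'\in I .
\end{equation}

\begin{definition}
A function $u\in\U(a)$ with values in $I$ is an upper solution to \eqref{semi},
\eqref{bc} with the initial value $a$ if
\[
\Da(u-a)+Au\ge f(x,u)\quad\mbox{in }Q,\qquad
\Dn u+\sigma u\ge0\quad\mbox{on }\Sigma .
\]
It is a lower solution if both inequalities are reversed.
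\end{definition}

\begin{theorem}\label{nonlin}
Assume \eqref{coef} and \eqref{lip}. Let $\overline u$ be an upper solution and
$\underline u$ a lower solution, with initial values
$\overline a\ge\underline a$. Then $\overline u\ge\underline u$ in $Q$.
\end{theorem}

\begin{proof}
Let $y:=\overline u-\underline u$. Set
$q:=(f(x,\overline u)-f(x,\underline u))/y$ where $y\ne0$, and $q:=0$ elsewhere.
Then $q$ is measurable, $|q|\le M$, and
\[
\Da\bigl(y-(\overline a-\underline a)\bigr)+Ay-qy\ge0\ \mbox{ in }Q,\qquad
\Dn y+\sigma y\ge0\ \mbox{ on }\Sigma .
\]
Theorem~\ref{main}, with $c+q$ in place of $c$, gives $y\ge0$.
\end{proof}

For example, let $I=[-m,m]$ and let $f_1\ge f_2$ belong to
$C^1(\overline\Omega\times I)$. A solution for $f_1$ is then an upper solution
for $f_2$, and we recover \cite[Theorem~6.1]{LY}. Since a solution is both an
upper and a lower solution, we also recover \cite[Proposition~6.1]{LY}, which
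places a solution with values in $I$ between a lower and an upper one.

\section{Concluding remarks}\label{sec6}

Our theorems apply to every function in $\U(a)$ that satisfies their hypotheses,
however it was obtained. The existence of solutions is a separate question,
treated in \cite[Theorems~2.1, 5.1, and 6.2]{LY}. We have neither used nor
reproved those existence results.

The sign of $\sigma$ was needed only to discard the boundary integral in
\eqref{space}. For an arbitrary $\sigma\in L^\infty(\partial\Omega)$, that term
is at least
$-\|\sigma\|_{L^\infty(\partial\Omega)}\|w\|^2_{L^2(\partial\Omega)}$. The trace
inequality
\[
\|w\|^2_{L^2(\partial\Omega)}\le\varepsilon\|\nabla w\|^2_{L^2(\Omega)}
+C_\varepsilon\|w\|^2_{L^2(\Omega)},
\]
with $\varepsilon\|\sigma\|_{L^\infty(\partial\Omega)}\le\kappa/2$, then gives
$\int_\Omega w\,Au\,dx\ge-\omega\int_\Omega w^2\,dx$ with a larger constant
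$\omega$. As $\lambda$ in Lemma~\ref{key} is arbitrary, all the results above
hold for such $\sigma$ as well.

\end{document}
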